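\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A direct proof that $\Bad(s,t)$ is hyperplane absolute winning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
E. Nesharim and D. Simmons \cite{NS} showed that $\Bad(s,t)$ is hyperplane absolute winning by combining a lemma of J. An with the hyperplane potential game. We give a short, self-contained proof which uses neither. Alice plays the hyperplane absolute game itself, and the only arithmetic tool is the cross product of two integer vectors.
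\end{abstract}
\maketitle

\section{Statement of results}

Let $s$ and $t$ be nonnegative numbers whose sum is $1$. Writing $\|\cdot\|$ for the distance to $\Z$, put
\[
\Bad(s,t)=\Big\{(x,y)\in\R^2:\inf_{q\in\N}\max(q^s\|qx\|,q^t\|qy\|)>0\Big\}.
\]
Badziahin, Pollington and Velani \cite{BPV} settled a conjecture of Schmidt by showing that any two such sets intersect. An \cite{An} then proved that each of them is winning for Schmidt's game. This note gives a new proof of the following stronger statement.

\begin{theorem}[Nesharim and Simmons \cite{NS}]\label{main}
For all $s,t\ge0$ with $s+t=1$, the set $\Bad(s,t)$ is hyperplane absolute winning.
\end{theorem}

A countable intersection of hyperplane absolute winning sets is hyperplane absolute winning, hence of full dimension \cite[Proposition 2.3]{BFKRW}. So Theorem \ref{main} contains Schmidt's conjecture. For its consequences on fractals, see \cite[\S1]{NS}.

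The earlier proofs known to us follow one of two routes. The first is that of \cite{NS}, and was extended in \cite{AGK,GY}. It uses Minkowski's theorem to attach a line to each rational point, and sorts the rational points into a two-parameter family of classes as in \cite{An}. This leaves Alice with infinitely many strips to delete at once, so one has to invoke the equivalence of the absolute game with the potential game \cite[Theorem C.8]{FSU}. The second route, due to Beresnevich, Nesharim and Yang \cite{BNY}, works in every dimension. It has recently been carried over to matrices by Wu \cite{Wu} and to manifolds by Datta and Shao \cite{DS}. It rests on Borel determinacy, the Cantor potential game, and quantitative nondivergence for fractal measures.

The proof below needs none of these tools. To each point that Alice must avoid we associate a line, by following a lattice \emph{and its dual} until the first time that either has a short vector. We also give the point a rank $N\in\{1,2,4,\dots\}$. Lemma \ref{key} implies that a single strip takes care of rank $N$ for $2N$ consecutive scales. Alice can therefore attend to rank $N$ only at the scales $N,3N,5N,\dots$. These progressions partition $\N$, so she never has more than one strip to delete.

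\begin{remark}
Several ideas are borrowed. The closest precedent is \cite[\S4]{An}, which builds on \cite{BPV}. There two rational lines are shown to coincide because their intersection, computed as a cross product, would have been excluded earlier. Case 2 of Lemma \ref{key} is a version of that argument. The lattices come from the correspondence of Dani \cite{Dani} and Kleinbock \cite{Kleinbock}, and playing against a system of inequalities together with its dual goes back to Schmidt \cite{Schmidt2}. The progressions are the ones Schmidt used to intersect countably many winning sets \cite{Schmidt1}. We pass from scales to turns as in \cite{NS}. What appears to be new is the use of the first exit time to select the line, and the observation that the classes can be made so coarse that the potential game becomes unnecessary.
\end{remark}

\section{Preliminaries}

We recall the game, and then prove the one lemma that we need. After interchanging the coordinates if necessary, we may assume that $s\ge t$. The case $t=0$ is allowed.

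\subsection{The hyperplane absolute game}
Balls and distances in $\R^2$ are Euclidean, and balls are closed. For a line $L$ and $\gamma>0$, let $L^{(\gamma)}=\{z\in\R^2:\dist(z,L)\le\gamma\}$.

\begin{definition}[\cite{BFKRW,NS}]
Let $0<\beta<1/3$. Bob opens with a ball $B_0\subset\R^2$ of radius $r_0>0$. Once he has played a ball $B_j$ of radius $r_j$, Alice \emph{deletes} a strip $L^{(\gamma)}$ with $0<\gamma\le\beta r_j$. Bob answers with a ball $B_{j+1}\subset B_j\setminus L^{(\gamma)}$ of radius $r_{j+1}\ge\beta r_j$. A set $X\subset\R^2$ is \emph{hyperplane absolute winning} if, for every $\beta$, Alice can ensure that either $r_j\not\to0$ or the unique point of $\bigcap_jB_j$ lies in $X$.\footnote{It is equivalent to require that $\bigcap_jB_j$ always meet $X$. Indeed, a winning set is dense, since Bob may start anywhere and always take $r_{j+1}=\beta r_j$; and if $r_j\not\to0$ then $\bigcap_jB_j$ contains a ball.}
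\end{definition}

\subsection{Exit times}\label{exit}
Let $|\cdot|$ be the maximum norm on $\R^3$. For $z=(x,y)\in\R^2$, $T\ge1$, and vectors $v=(p_1,p_2,q)$ and $w=(a,b,c)$, write $w(z)=ax+by+c$ and
\begin{align*}
g_{z,T}\,v&=\big(T^s(p_1-qx),\ T^t(p_2-qy),\ q/T\big),\\
g^*_{z,T}\,w&=\big(a/T^s,\ b/T^t,\ Tw(z)\big).
\end{align*}
The linear map $g=g_{z,T}$ has determinant $1$, and $g^*=g^*_{z,T}$ is its inverse transpose. Hence
\begin{equation}\label{cross}
gv\times gv'=g^*(v\times v'),\qquad g^*w\times g^*w'=g(w\times w').
\end{equation}
Let $\delta_z(T)$ be the least norm of a nonzero vector in $g_{z,T}\Z^3\cup g^*_{z,T}\Z^3$. Then $\delta_z(1)\ge1$, since at $T=1$ each such vector has a nonzero integer coordinate. Multiplying $T$ by $\lambda\ge1$ changes $|g_{z,T}v|$ and $|g^*_{z,T}w|$ by factors between $1/\lambda$ and $\lambda$, so $\delta_z$ is continuous.

Fix $0<\epsilon\le1/4$, and let
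\[
E=\{z\in\R^2:\delta_z(T)\le\epsilon\text{ for some }T\ge1\}.
\]
If $q\in\N$ satisfies $\max(q^s\|qx\|,q^t\|qy\|)\le\epsilon^2$, then $\delta_z(q/\epsilon)\le\epsilon$. Therefore
\begin{equation}\label{bad}
\R^2\setminus E\subset\Bad(s,t).
\end{equation}
For $z\in E$, let the \emph{exit time} $T=T(z)>1$ be the least $T$ with $\delta_z(T)\le\epsilon$. By continuity, $\delta_z(T)=\epsilon$ and
\begin{equation}\label{first}
\delta_z(S)\ge\epsilon\quad\text{for all }1\le S\le T(z).
\end{equation}
For each $z\in E$, fix one vector $g_{z,T}v$ or $g^*_{z,T}w$ which realizes $\delta_z(T)$. We use it to define a line $L=L(z)$, a \emph{width} $\rho=\rho(z)$ and a \emph{rank} $N=N(z)$.

\begin{itemize}
\item[(1)] Suppose that the vector is $g_{z,T}v$. Then $|q|=\epsilon T$, since otherwise $T$ could be decreased. Put
\[
L=\{p_1/q\}\times\R,\qquad \rho=T^{-1-s},\qquad N=1.
\]
\item[(2)] Suppose that the vector is $g^*_{z,T}w$. For the same reason, we have $\max(|a|/T^s,|b|/T^t)=\epsilon$. Let $h=\max(|a|,|b|)\ge1$ and $\theta=h/T^s\le\epsilon$. Put
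\[
L=\{\zeta\in\R^2:w(\zeta)=0\},\qquad \rho=\frac{\epsilon}{hT},
\]
and define $N\in\{2,4,8,\dots\}$ by
\begin{equation}\label{rank}
\epsilon^N<\theta\le\epsilon^{N/2}.
\end{equation}
If $s=t$, then $\theta=\epsilon$ and so $N=2$.
\end{itemize}
In (1) we have $|x-p_1/q|\le\epsilon/(|q|T^s)=\rho$ and $\rho\le1/T\le\epsilon$. In (2) we have $|w(z)|\le\epsilon/T=h\rho$ and $\rho\le1/T\le\theta$. So in both cases
\begin{equation}\label{width}
\dist(z,L(z))\le\rho(z)\le\epsilon^{N(z)/2}.
\end{equation}

\subsection{The main lemma}
Let $\sigma=(s-t)/2$ if $s>t$, and let $\sigma=1/2$ if $s=t$. Thus $0<\sigma\le1/2$.

\begin{lemma}\label{key}
Let $z,z'\in E$ have the same rank $N$. Suppose that $D>0$ and $K\ge1$ satisfy
\[
\dist(z,z')\le D,\qquad \rho(z),\rho(z')\in[D/K,D],\qquad 16K^2\epsilon^{\sigma N}<1.
\]
Then $L(z)=L(z')$.
\end{lemma}

\begin{proof}
We mark the data of $z'$ with primes, and assume by symmetry that $T'\le T$. It suffices to show that the integer vectors chosen for $z$ and $z'$ are proportional. We do so by showing that their cross product, if nonzero, would violate \eqref{first}.

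\smallskip
\emph{Case 1: $N=1$.} We have $T/T'\le\rho'/\rho\le K$ and
\[
|g_{z,T'}v'-g_{z',T'}v'|\le (T')^s|q'|D=\epsilon D/\rho'\le K\epsilon.
\]
Hence $|g_{z,T}v'|\le K|g_{z,T'}v'|\le2K^2\epsilon$. By \eqref{cross},
\[
|g^*_{z,T}(v\times v')|\le2\,|g_{z,T}v|\,|g_{z,T}v'|\le4K^2\epsilon^2<\epsilon,
\]
so $v\times v'=0$ by \eqref{first}.

\smallskip
\emph{Case 2: $N\ge2$.} Let $H=\max(h,h')$ and $S=4HT^t$. Since $1\le H\le\epsilon T^s$, we have $1\le S\le T$. By \eqref{cross}, the coordinates of $g_{z,S}(w\times w')$ are
\[
\xi_1=S^s\big(bw'(z)-b'w(z)\big),\quad
\xi_2=S^t\big(a'w(z)-aw'(z)\big),\quad
\xi_3=\frac{ab'-a'b}{S}.
\]
Put $M=K\epsilon/D$. The definitions and the hypotheses give
\begin{gather*}
|b|,|b'|\le\epsilon T^t,\qquad hT,\,h'T'\le M,\\
|w(z)|\le hD,\qquad |w'(z)|\le|w'(z')|+2h'D\le3h'D.
\end{gather*}
Consequently,
\begin{align*}
|\xi_3|&\le2\epsilon HT^t/S=\epsilon/2,\\
|\xi_2|&\le4T^thh'D\le4MD\,h'/T^s\le4K\epsilon\theta'\le4K\epsilon^{1+N/2}<\epsilon,\\
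|\xi_1|&\le S^s\cdot4\epsilon HT^tD=\epsilon S^{1+s}D.
\end{align*}
It remains to bound $S^{1+s}D$. We have $h^{1+s}=\theta(hT)^s$, likewise for $h'$, and $T^{1+s}=hT/\theta$. So \eqref{rank} gives $H^{1+s}\le\epsilon^{N/2}M^s$ and $T^{1+s}\le\epsilon^{-N}M$. Therefore
\[
S^{1+s}D\le16\,\epsilon^{N/2}M^s\,(\epsilon^{-N}M)^t\,D
=16K\epsilon^{1+(s-t)N/2}\le16K\epsilon^{\sigma N}<1,
\]
where for $s=t$ we used that $N=2$. Thus $|g_{z,S}(w\times w')|<\epsilon$, and $w\times w'=0$ by \eqref{first}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $0<\beta<1/3$, let $\ell=2r_0$ be the diameter of Bob's first ball, and put $D_m=\beta^m\ell$. We apply \S\ref{exit} with $\epsilon$ defined by
\begin{equation}\label{eps}
\epsilon^\sigma=\beta^{13}\min(1,\ell).
\end{equation}
If $z\in E$ has rank $N$, then \eqref{width} gives $\rho(z)\le\epsilon^{\sigma N}\le D_{13N}\le D_{N+3}$. So there is a largest $m\in\{N,3N,5N,\dots\}$ such that $\rho(z)\le D_{m+3}$. Call it $m(z)$. The sets $E_m=\{z\in E:m(z)=m\}$, for $m\ge1$, partition $E$.

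\begin{claim}\label{strip}
If $B$ is a ball of diameter at most $D_m$, then $B\cap E_m\subset L^{(D_{m+3})}$ for some line $L$.
\end{claim}

\begin{proof}
All points $z\in E_m$ have the same rank $N$, namely the largest power of $2$ dividing $m$. By the maximality of $m(z)$, they satisfy
\begin{equation}\label{window}
\beta^{5N}D_m\le D_{m+2N+3}<\rho(z)\le D_{m+3}.
\end{equation}
Take $D=D_m$ and $K=\beta^{-5N}$. Then $16K^2\epsilon^{\sigma N}\le16\beta^{3N}<1$, so by Lemma \ref{key} the line $L(z)$ is the same for all $z\in B\cap E_m$. By \eqref{width} and \eqref{window}, each such $z$ lies within $D_{m+3}$ of this line.
\end{proof}

We can now describe Alice's strategy. For $m\ge1$, let $j_m$ be the first index $j$, if there is one, with $2r_j\le D_m$. Then $j_m\ge1$ and
\[
2r_{j_m}\ge2\beta r_{j_m-1}>D_{m+1}.
\]
This shows that the indices $j_m$ are distinct, and that $\beta r_{j_m}>D_{m+2}/2>D_{m+3}$. On turn $j_m$ Alice may therefore delete the strip which Claim \ref{strip} provides for $B_{j_m}\cap E_m$, and she does so. On all other turns she makes any legal move.

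Suppose that $r_j\to0$, and let $z$ be the common point of Bob's balls. For every $m\ge1$ the index $j_m$ exists, and $z$ lies in $B_{j_m}$ but outside the strip deleted on that turn. Hence $z\notin E_m$. So $z\notin E$, and $z\in\Bad(s,t)$ by \eqref{bad}. This proves Theorem \ref{main}.\qed

\begin{remark}
Given $s$, $t$ and $\beta$, Alice's move on turn $j_m$ depends only on $r_0$ and on Bob's current ball. Only finitely many integer vectors are relevant to it, because \eqref{window} gives $T(z)\le1/\rho(z)<1/D_{3m+3}$ on $E_m$. The outcome $(x,y)$ satisfies $\max(q^s\|qx\|,q^t\|qy\|)>\epsilon^2$ for every $q\in\N$, with $\epsilon$ as in \eqref{eps}.
\end{remark}

\end{document}
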